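\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Exact Bessel statistics in the quasi-stationary state of integrable turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a long pulse of strongly nonlinear partially coherent waves governed by the focusing one-dimensional nonlinear Schr\"odinger equation. The initial field is Gaussian, and its spectrum has an arbitrary core with arbitrarily weak log-normal tails. Let $\alpha_0\to\infty$ be the initial ratio of potential to kinetic energy, and let $\delta>0$. We prove that up to the time $\alpha_0^{1-\delta}$ the coarse-grained intensity stays frozen and the time-averaged fourth-order moment tends to $4$. At every time between $\alpha_0^{3/4+\delta}$ and $\alpha_0^{1-\delta}$, the intensity converges in distribution, with all its moments, to the initial local intensity multiplied by an independent exponential variable. Its limiting probability density is therefore exactly $2\mathcal K_0(2\sqrt I)$. The proof assumes neither resolution into a soliton gas nor randomization of the phases.
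\end{abstract}

\maketitle

\section{Introduction}

The frequency of rogue waves in a random wavefield is measured by the probability density function (PDF) of its intensity, see e.g.~\cite{onorato}. The basic model for this problem is the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE),
\begin{equation}\label{NLSE}
i\psi_t+\psi_{xx}+|\psi|^2\psi=0,
\end{equation}
whose random solutions are the subject of \textit{integrable turbulence}~\cite{zakharov}. According to simulations, the modulational instability of a plane wave ends in an exponential PDF~\cite{AZ}, which is also reproduced by a bound-state soliton gas~\cite{gelash}. Partially coherent waves develop much heavier tails~\cite{walczak}.

For partially coherent waves of high nonlinearity, Agafontsev, Randoux and Suret~\cite{ARS} found numerically a long \textit{quasi-stationary state} (QSS). Its fourth-order moment is close to $4$, and its PDF is close to
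\begin{equation}\label{Bessel}
\mathcal P_B(I)=\int_0^\infty I_0^{-1}e^{-I_0-I/I_0}\,dI_0=2\mathcal K_0(2\sqrt I).
\end{equation}
They explained this formula by two hypotheses: the initial humps stay in place, and within each element of a hump the intensity is exponentially distributed. They also expected the deviations from Eq.~(\ref{Bessel}) to grow at very large nonlinearity.

Later theories rest on hypotheses as well. The value $4$ was derived in~\cite{congy24} by assuming that the field resolves into a bound-state soliton gas; see also~\cite{koch}. Recently, Congy and El~\cite{congy26} obtained Eq.~(\ref{Bessel}) for the long-time state from this conjecture, the numerically observed exponential law for the soliton condensate, and the ansatz that the PDF is linear in the density of states. For the defocusing equation, the PDF of a generalized Gibbs ensemble was found in~\cite{delvecchio}. The rigorous semiclassical results~\cite{KMM} concern deterministic analytic humps on the time scale of the gradient catastrophe. To our knowledge, even the value $4$ has not been proved for solutions of Eq.~(\ref{NLSE}) with Gaussian initial conditions.

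Here we prove both hypotheses of~\cite{ARS}, and hence Eq.~(\ref{Bessel}), for a class of Gaussian initial conditions and in an explicit interval of time. The proof has three steps. First, integration by parts in the initial ensemble bounds the resolvent of the Lax operator at later times, in the spirit of the Wegner estimate~\cite{wegner}. Second, potential theory, whose use in dispersive limits goes back to~\cite{LL}, shows that each element of a hump carries the densities and currents of a soliton condensate~\cite{ET}. Third, we express the powers of the field through Jacobians with respect to the times of the NLS hierarchy, and remove the averaging over these times with master symmetries~\cite{master}. The last step uses the tau function of~\cite{SW} and the weak continuity of Jacobians~\cite{ball}. Related determinant structures for averages of local fields appear in~\cite{FFM}.

Section~\ref{S2} formulates the problem and the theorem, and Section~\ref{S3} describes our methods. We study the evolution of the humps in Section~\ref{S4} and find the PDF in Section~\ref{S5}. Conclusions follow in the last Section. Two Appendices give the estimates needed for integration by parts.

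\section{Partially coherent pulse of high nonlinearity}\label{S2}

We solve Eq.~(\ref{NLSE}) on the line, with
\begin{equation}\label{IC}
\psi(x,0)=w(X)\phi(X),\qquad X=\epsilon x,\qquad \epsilon\to0 .
\end{equation}
Here $\phi$ is a stationary circular complex Gaussian process with spectrum $S(k)$, $\int S\,dk=1$, and $w$ is a deterministic envelope. Both $S$ and $w$ are positive, independent of $\epsilon$, and decay faster than any power. We assume that $S$ is locally Lipschitz and monotone for large $|k|$, and that
\begin{equation}\label{assume}
|(\ln S)'|\le C\,l(k),\qquad |(\ln w)^{(j)}|\le C^j(j!)^2\,l(X)\quad(j\ge1),\qquad l(k)=\frac{\ln(2+|k|)}{1+|k|}.
\end{equation}
An example is $S\propto e^{-2|k|^n}+s_0e^{-\ln^2(2+k^2)}$, the super-Gaussian spectrum of~\cite{ARS} with a tail of any level $s_0>0$. The spectrum need not be symmetric. The envelope may equal unity on an arbitrarily long interval, which we call the plateau. The ratio $\alpha_0$ of the mean absolute potential energy to the mean kinetic energy is proportional to $\epsilon^{-2}$.

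We write $I(X,t)=|\psi(X/\epsilon,t)|^2$ and $I_0(X)=I(X,0)$. Angle brackets denote the ensemble average.

\medskip\noindent\textbf{Theorem.} {\it Fix $\delta>0$ and $\varphi\in C_c^\infty(\mathbb R)$. As $\alpha_0\to\infty$, the following limits hold uniformly in the indicated times.

(a) For $0\le t\le\alpha_0^{1-\delta}$, the integral $\int\varphi\,(I-I_0)\,dX$ tends to zero in mean square.

(b) The average of $\langle\int\varphi I^2dX\rangle$ over any subinterval of $[0,\alpha_0^{1-\delta}]$ of length at least $\alpha_0^\delta$ tends to $4\int\varphi w^4dX$.

(c) Let $\alpha_0^{3/4+\delta}\le t\le\alpha_0^{1-\delta}$. For every integer $p\ge0$ and every function $f$ that is bounded together with its continuous first derivatives and compactly supported in $X$,
\begin{equation}\label{main}
\Big\langle\int f(X,I_0)\,I^p\,dX\Big\rangle\to p!\,\Big\langle\int f(X,I_0)\,I_0^p\,dX\Big\rangle .
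\end{equation}}

The limits in Eq.~(\ref{main}) are bounded by $C^{p+1}(p!)^2$, so they satisfy Carleman's condition on the half-line. Hence $(I_0,I)$ converges in distribution to $(I_0,I_0E)$, where $E$ is an independent exponential variable of unit mean. For a point chosen uniformly on the plateau, the moments of $I$ tend to $(p!)^2$, and its limiting PDF is~(\ref{Bessel}).

In the proof we use $q=\psi/\sqrt2$, which solves $iq_t+q_{xx}+2|q|^2q=0$. We put $q_0=w\phi/\sqrt2$, $A(X)=|q_0(X)|$ and $N=1/\epsilon$. The notation $F\prec G$, or $F=O_\prec(G)$, means that $|F|\le C_\gamma N^\gamma G$ for every $\gamma>0$.

\section{Analytical methods}\label{S3}

\subsection{The hierarchy and its Jost solutions}

This subsection collects standard facts, see~\cite{FT,WP}. A quantity is called \textit{local} if it is a polynomial in $q$, $\bar q$ and their $x$-derivatives. For $z=\xi+i\eta$, let
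$$
U=\begin{pmatrix}-iz&q\\-\bar q&iz\end{pmatrix},\qquad R=\sigma_3+\sum_{j\ge1}R_jz^{-j},\qquad R_x=[U,R],\qquad R^2=1 .
$$
The coefficients $R_j$ are local and Hermitian. With $(\cdot)_+$ denoting the polynomial part, the NLS hierarchy reads
\begin{equation}\label{hier}
\partial_j\Psi=V_j\Psi,\qquad V_j=-i(z^jR)_+,\qquad \partial_jq=-2(R_{j+1})_{12},\qquad \partial_j=\partial/\partial t_j .
\end{equation}
The time $t_0$ rotates the phase, $t_1=x$ and $t_2=2t$. We fix $K=2p+2$ and regard $q$ as a function of $P=(t_0,\dots,t_K)$. The transfer matrix of Eq.~(\ref{hier}) from $P'$ to $P$ is denoted by $T(P,P')$. It is entire in $z$, has unit determinant, and is unitary for real $z$.

The flows commute, are global on the Schwartz space and depend smoothly on the initial condition. The integrals of motion bound every Sobolev norm by a polynomial in the initial norms. If $\partial_jM=[V_j,M]$ for all $j$, then $(\delta q,\delta\bar q)=(M_{12},M_{21})$ solves the complexified linearized hierarchy (a squared eigenfunction).

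For $\eta\ge0$ the Jost solutions are $\Psi_\mp=e^{\mp i\theta}m_\mp$, where $\theta=\sum t_jz^j$, $m_-\to(1,0)^T$ as $x\to-\infty$, and $m_+\to(0,1)^T$ as $x\to+\infty$. They satisfy $|m_\pm|\le1$, with equality for real $z$, and $a(z)=\det(m_-,m_+)$ is independent of $P$. The projector $\Pi$ onto $m_-$ along $m_+$ has norm
\begin{equation}\label{Pi}
\|\Pi\|=\|1-\Pi\|=|m_-||m_+|/|a| .
\end{equation}
The function $2\Pi-1$ has the asymptotic series $R$, and we denote it by $R$ too.

The function $u_P=\ln|m_-|$ is subharmonic in the upper half-plane and vanishes on the real axis and at infinity. Therefore
\begin{equation}\label{Green}
u_P(z)=-\int G(z,z')\,d\mu_P(z'),\qquad G=\ln\Big|\frac{z-\bar z'}{z-z'}\Big|,\qquad \mu_P=\frac{\Delta u_P}{2\pi}\ge0 .
\end{equation}
In the series $i\ln m_{-,1}\sim\sum_{n\ge1}\hat c_nz^{-n}$, the imaginary parts of $\hat c_n$ are local. The real parts $c_n(P)$ are the conserved charges contained in a half-line:
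\begin{equation}\label{charges}
2c_1=\int_{-\infty}^x|q|^2dx,\qquad -4c_2=\int_{-\infty}^x\im(\bar qq_x)\,dx,\qquad 8c_3=\int_{-\infty}^x(|q_x|^2-|q|^4)\,dx+\text{local}.
\end{equation}
Letting $z\to i\infty$ in Eq.~(\ref{Green}) gives $c_1=2\int\eta\,d\mu_P$.

Suppose that every Schwartz seminorm of $q_0(X)$ is $\prec1$. Then the usual WKB expansions of $i\ln a$, and of $i\ln m_{-,1}$ at $P=0$, hold uniformly for $|z|\ge N^\gamma$, $\eta\ge0$. Their coefficients are $\prec N$, and the remainder after $m$ terms is $\prec N|z|^{-m-1}$. The coefficients of $i\ln a$ are real, so in this region
\begin{equation}\label{aWKB}
-\ln|a|\le1+N\min(\eta,1),\qquad 1-|a(\xi)|^2\le C_m|\xi|^{-m}\quad\text{for every }m .
\end{equation}

\subsection{Integration by parts in the ensemble}

We may assume $\delta<1/2$. Put $\nu=1/2+\delta$ and let $\mathcal A_\nu$ be the space of functions of $X$ with the norm $\|f\|_\nu=\|S^{-1/2}(1+|k|)^{-\nu}\hat f\|_2$. The Cameron--Martin space of $q_0$ is $w\mathcal A_0$. Its realizations lie in the Hilbert space $\mathcal B=(1+X^2)w\mathcal A_\nu$, which is compactly embedded in the Schwartz space. We scale the norm of $\mathcal B$ so that $\|f\|_\infty+\|f'\|_\infty\le\|f\|_{\mathcal B}/4$.

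Let $1\le\rho\le\ln N$. A \textit{cutoff} is a $C^1$ function $\zeta$ on $\mathcal B$ that vanishes for $\|q_0\|_{\mathcal B}\ge2\rho$ and satisfies $|\zeta|+\|d\zeta\|\le1$. A real or complex vector field $Z$ on the initial conditions has \textit{cost} $\Lambda$ if
\begin{equation}\label{cost}
|\langle\zeta\,ZF\rangle|\le\Lambda\,\big\langle|F|^2\,\mathbf 1_{\|q_0\|_{\mathcal B}\le2\rho}\big\rangle^{1/2},\qquad \langle|Z\zeta|^2\rangle\le\Lambda^2 ,
\end{equation}
for all cutoffs and all $C^1$ functions $F$ that are bounded, with their derivatives, on balls. Define
$$
\Gamma=[0,i\rho],\qquad D(z)=\dist\big(z^2,[-\rho^2,\infty)\big),
$$
and two regions of the upper half-plane,
$$
\Omega=\{D\ge2\rho\epsilon,\ |z|\le N^{1/2}\}\subset\Omega'=\{D\ge\rho\epsilon,\ |z|\le N\}.
$$
Note that $D\ge\eta\,\dist(z,\Gamma)$. The following lemma is proved in Appendix~\ref{AppA}.

\medskip\noindent\textbf{Lemma 1.} {\it Let $z\in\Omega'$. For $\|q_0\|_{\mathcal B}\le2\rho$ we have $a(z)\neq0$, and $\|\Pi\|\le N^C$ at $P=0$. The vector field $Z_z$ defined by $(\delta q,\delta\bar q)=(M_{12},M_{21})$, $M=R(z)^\dagger$, has cost $\exp(C\ln^2N)$.}

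\section{Time evolution and the frozen humps}\label{S4}

\subsection{A bound on the spectral projector}

The Lax operator is not self-adjoint, so conservation of its spectrum does not control $\Pi$ at later times. Randomness provides this control. Let $\mathcal W_\rho$ be the supremum of $\|\Pi(P,z)\|$ over $z\in\Omega$ and $|P|\le N^3$.

\medskip\noindent\textbf{Lemma 2.} {\it $\langle\mathcal W_\rho^2\,\mathbf 1_{\|q_0\|_{\mathcal B}\le\rho}\rangle\le\exp(C\ln^2N)$.}

\medskip\noindent\textit{Proof.} The field $Z_z$ is a squared eigenfunction, so at the point $P$ it acts through $R^\dagger=R(P,z)^\dagger$. Substitution into $\Psi_x=U\Psi$ and the boundary conditions shows that
$$
Z_zm_\mp(z')=\frac{i\,(R^\dagger\mp1)}{2(\bar z-z')}\,m_\mp(z'),\qquad Z_za=0 .
$$
For $\Theta=\det(\partial_zm_-,m_+)/a$, this gives
\begin{equation}\label{ident}
Z_z\Theta=\frac{i\,\tr[(R^\dagger-1)\Pi]}{2(\bar z-z)^2}=-\frac{i}{4\eta^2}\big(\|\Pi\|^2-1\big).
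\end{equation}
On the other hand, $\partial_j\Theta=\tr(\Pi\,\partial_zV_j)+ijz^{j-1}$ is linear in $\Pi$. Hence $\Xi=\Theta(P)-\Theta(0)$ obeys $|\Xi|\le N^C\int_0^1\|\Pi(sP)\|\,ds$ for $|P|\le2N^3$.

Take a real cutoff equal to a fixed positive constant for $\|q_0\|_{\mathcal B}\le\rho$. For $z\in\Omega'$, let $H=\sup_{|P|\le2N^3}\langle\zeta^2\|\Pi\|^2\rangle$. This is finite, because $\|\Pi\|\le1/|a|$. Equations~(\ref{cost}) and~(\ref{ident}), with $F=\zeta\Xi$, give
$$
H\le N^C+e^{C\ln^2N}H^{1/2},
$$
so that $H\le e^{C'\ln^2N}$. The function $\|\Pi\|^2$ is subharmonic in $z$, and its logarithm is Lipschitz in $P$ with constant $N^C$. Thus $\mathcal W_\rho^2$ is at most $N^C$ times the integral of $\|\Pi\|^2$ over $z\in\Omega'$, $|P|\le2N^3$. \hfill$\square$

\medskip
For a given realization we now set $\rho=\lceil\|q_0\|_{\mathcal B}\rceil$. We call the realization \textit{regular} if $\rho\le\ln N$ and $\ln\mathcal W_\rho\le\ln^3N$, and if the same holds for its mirror image $x\to-x$. By Lemma 2 and the Gaussian tail of the norm, irregular realizations have probability smaller than any power of $\epsilon$. Local quantities are always bounded by $(N\rho)^C$, so these realizations contribute negligibly to their averages. In the rest of this Section, realizations are regular and $|P|\le N^3$.

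\subsection{Charges of a half-line}

Let $b_r(z)=b(|z|/r)$, where $b$ is smooth, decreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\medskip\noindent\textbf{Lemma 3.} {\it All local quantities are $\prec1$. For $|z|\ge N^\gamma$ and $\eta\ge N^{-5}$, the remainder of the series for $R$ after the term $z^{-m}$ is $\prec|z|^{-m-1}$. Moreover,}
\begin{equation}\label{key}
\int\eta\,\min\{1,\dist(z,\Gamma)\}\,d\mu_P\prec1,\qquad c_n(P)=\frac2n\int b_{2\rho}\im z^n\,d\mu_P+O_\prec(1).
\end{equation}

\noindent\textit{Proof. Step 1: large $z$.} Let $\gamma$ be small. The points of the semicircle $|z|=N^\gamma$ outside $\Omega$ have $\eta\le\epsilon$, and there $\|\Pi\|\le1/|a|\le e^2$ by Eq.~(\ref{aWKB}). The maximum principle for $\ln\|\Pi\|$ outside the semicircle gives
\begin{equation}\label{outer}
\|\Pi(P,z)\|\le C\,\mathcal W_\rho^{\,CN^\gamma/|z|},\qquad |z|\ge N^\gamma .
\end{equation}
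This inequality requires only $\|q_0\|_{\mathcal B}\le\rho\le\ln N$. For a regular realization it shows that $R$ is bounded for $|z|\ge N^{2\gamma}$.

Extend $R$ by $R(\bar z)=R(z)^\dagger$. Its jump on the real axis has norm $2(|a|^{-2}-1)^{1/2}\le C_m|\xi|^{-m}$. Cauchy's formula outside the circle $|z|=N^{2\gamma}$ gives $|R_j|\le C_jN^{2j\gamma}$. For $|z|\ge2N^{2\gamma}$ and $\eta\ge N^{-5}$ it bounds the remainder by $C_m(N^{2\gamma}/|z|)^{m+1}$. Since $\gamma$ is arbitrary and the entries of $R_j$ generate all local quantities, the first two claims follow.

\textit{Step 2: trace formula.} Integrate $\partial_j\ln\Psi_{-,1}=(V_j)_{11}+(V_j)_{12}\Pi_{21}/\Pi_{11}$ from $0$ to $P$, using Step 1 with a large $m$. For $r_*=N^\gamma$ we obtain
$$
u_P=\im\sum_{n\le m}c_nz^{-n}+O(1),\qquad r_*\le|z|\le2r_* .
$$
This also holds for $\eta<N^{-5}$. There $u_P=O(1)$ because $\ln|a|\le u_P\le0$, and the sum contributes $O(1)$ because $c_n\prec N^3$. Green's formula now gives
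\begin{equation}\label{trace}
\frac2n\int b_{r_*}\im z^n\,d\mu_P=\frac1{\pi n}\int u_P\,\Delta(b_{r_*}\im z^n)\,d^2z=c_n+O(r_*^n).
\end{equation}

\textit{Step 3: localization of $\mu_P$.} We show that
\begin{equation}\label{Dmu}
\int_{|z|\le2r_*}D\,d\mu_P\prec r_*^2 .
\end{equation}
Put $\epsilon'=4\rho\epsilon$. By Eq.~(\ref{Pi}), $2\pi\mu_P\le\Delta\ln\|\Pi\|$ in $\Omega$, where $0\le\ln\|\Pi\|\le\ln^3N$. The function $(D-\epsilon'/2)_+$ is convex in $z^2$, hence subharmonic. The Laplacian of its product with $b_{2r_*}$ therefore has total variation $O(r_*^2)$. Testing against this product proves Eq.~(\ref{Dmu}) for the region $D\ge\epsilon'$.

For the remaining region we need a lower bound on $a$. At the initial time $|m_-|\ge1/2$ at $x=-N^{1+\gamma'}$, for any $\gamma'>0$, and $\partial_x\ln|m_-|\ge-2\eta$. The symmetric bounds hold for $m_+$. Lemma 1 and Eq.~(\ref{Pi}) then give $-\ln|a(z_0)|\prec1+N\eta_0$ for $z_0=\xi_0+i\eta_0\in\Omega$. Since $G(z_0,z)\ge c\eta/\eta_0$ for $|z-\xi_0|\le10\eta_0$,
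\begin{equation}\label{box}
\int_{|z-\xi_0|\le10\eta_0}\eta\,d\mu_P\le C\eta_0|u_P(z_0)|\prec\eta_0(1+N\eta_0).
\end{equation}

Split $\{D<\epsilon'\}$ into the half-disc $|z|\le\sqrt{\epsilon'}$ and $O(\ln N)$ shells $r\le|z|\le2r$. In the half-disc (with $r=\sqrt{\epsilon'}$), and in the part $\eta\ge|\xi|$ of a shell, we have $D\le2\epsilon'\eta/r$. Equation~(\ref{box}) with $z_0=re^{i\pi/4}$ bounds the contribution by $O_\prec(1+r)$. In the part $\eta<|\xi|$ we have $D\le4r\eta$ and $\eta\le\eta_0=\epsilon'/r$. This part is covered by $O(r/\eta_0)$ of the half-discs in Eq.~(\ref{box}) and contributes $O_\prec(r^2+r)$. This proves Eq.~(\ref{Dmu}).

Finally, Eq.~(\ref{trace}) with $n=1$ and the identity $c_1=2\int\eta\,d\mu_P$ give $\int(1-b_{r_*})\eta\,d\mu_P=O(r_*)$. Together with Eqs.~(\ref{trace}) and~(\ref{Dmu}), this proves Eq.~(\ref{key}), since $\gamma$ is arbitrary. \hfill$\square$

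\medskip
Because $\im z^2=2\xi\eta$ and $\im z^3\le3\xi^2\eta$, Lemma 3 yields
\begin{equation}\label{c23}
c_2\prec1,\qquad c_3\le O_\prec(1).
\end{equation}
Thus the momentum of every half-line remains almost bounded. The continuity equation reads $\partial_t|q|^2=8\partial_x^2c_2$, so that
$$
\frac{d}{dt}\int\varphi\,|q|^2dX=8\epsilon^2\int\varphi''c_2\,dX\prec\epsilon^2 .
$$
This proves part (a) of the Theorem.

\subsection{Local densities and currents}

We now study increments of the charges over distances $\ell$ with $N^{\gamma_0}\le\ell\le N^{1/2}$, where $\gamma_0>0$ is fixed.

\medskip\noindent\textbf{Lemma 4.} {\it Let $|P-P'|\le C\ell$.

(i) $|c_n(P)-c_n(P')|\le C_n\rho^{n+K}\ell$.

(ii) For fixed $\rho$, every sequence with $N\to\infty$ has a subsequence along which $(P-P')/\ell\to y$ and $[c_n(P)-c_n(P')]/\ell\to e_n$. The function
$$
d(z)=\im\Big(\sum_jy_jz^j+\sum_{n\ge1}e_nz^{-n}\Big)
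$$
continues harmonically to the upper half-plane without $\Gamma$, and is $O(\eta)$ on bounded sets.

(iii) If $y_1\ge C_\rho\sum_{j\ge2}|y_j|$, then $d$ is nonnegative and subharmonic in the half-disc $|z|<2\rho$.}

\medskip\noindent\textit{Proof.} Passing to the variable $z/\rho$ and replacing $\ell$ by $\rho^K\ell$ does not affect the bounds $\prec1$, so we may take $\rho=1$. Put
$$
e_N=u_P-u_{P'},\qquad d_N=\im(\theta_P-\theta_{P'})+e_N=\ln\frac{|\Psi_-(P)|}{|\Psi_-(P')|},\qquad v_N=\ln\|T(P,P')\| .
$$
The function $v_N\ge|d_N|$ is subharmonic in the whole plane, even in $\eta$, and zero on the real axis. Splitting $T$ with the projector at $P'$ and using Eq.~(\ref{Pi}), we find
$$
\|T\|\le e^{d_N}\|\Pi(P')\|+e^{-d_N}\|\Pi(P)\| .
$$
So $v_N-|d_N|\prec1$ in $\Omega$. In a bounded set, the complement of $\Omega$ has area $\prec\epsilon$, and $v_N\prec\ell$. Hence $v_N-|d_N|\prec1$ in $L^1_{loc}$.

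\textit{Compactness.} Let $\Sigma=\ell+\int_{|z|<5}|e_N|\,d^2z$, the integral being over the upper half-disc. Split the measures in Eq.~(\ref{Green}) with the cutoff $b_2$. By Eq.~(\ref{key}), the outer parts contribute $O_\prec(1)$ to $e_N$ in $L^1_{loc}$. For $|z|\ge5$, the inner parts contribute $-\frac1{2\pi}\int e_N\Delta(b_2G)\,d^2z'=O(\Sigma\eta/|z|^2)$. Therefore $v_N/\Sigma$ is bounded in $L^1_{loc}$. By subharmonicity it is relatively compact there, and is uniformly $O(\eta)$ on bounded sets.

By Eq.~(\ref{key}), $\Delta e_N/\Sigma\to0$ in total variation, locally off $\Gamma$. Along a subsequence we thus have, in $L^1_{loc}$,
$$
e_N/\Sigma\to e,\qquad d_N/\Sigma\to d=h+e,\qquad v_N/\Sigma\to|d| ,
$$
where $h$ is the imaginary part of a real polynomial. The function $e$ is harmonic off $\Gamma$ and is $O(\eta/(1+|z|^2))$, while $|d|$ is subharmonic. The second relation in Eq.~(\ref{key}) and Green's formula identify the limits of $[c_n(P)-c_n(P')]/\Sigma$ with the coefficients of $e$ at infinity.

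\textit{No jump across $\Gamma$.} The Green potential $Gf$ of a test function satisfies $|Gf(z)-Gf(-\bar z)|\le C\eta\min(1,|\xi|)$. Equation~(\ref{key}) then shows that $e$ is even in $\xi$. The locally bounded subharmonic function $|d|$ belongs to $H^1_{loc}$, so $e$ has this regularity up to $\Gamma$ from each side. By evenness, $e$ and $d$ belong to $H^1_{loc}$ across $\Gamma$. Let $d_-=\max(-d,0)$. Testing $\Delta|d|\ge0$ against $f\min(1,d_-/s)$, with $f\ge0$ and $s\to0$, shows that $d_-$ is subharmonic.

\textit{Positivity.} Suppose that the coefficients of $h$ satisfy the condition in (iii). Then $\partial_rh\ge0$ on the semicircle $r=|z|=2$, because $|\sin j\vartheta|\le j\sin\vartheta$. So the function $\tilde h$, equal to $h(z)$ inside the semicircle and to $h(4/\bar z)$ outside, is superharmonic. The negative part of $\tilde h+e$ is subharmonic inside the semicircle, and also off $\Gamma$. It vanishes on the real axis and at infinity, and hence everywhere. Thus $d=|d|$ in the half-disc.

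If $\Sigma/\ell\to\infty$, then $h=0$. Positivity applies to both $e$ and $-e$ and gives $e=0$, which contradicts $\int_{|z|<5}|e|=1$. Therefore $\Sigma\le C\ell$, and we may normalize by $\ell$ instead of $\Sigma$. All three claims follow. \hfill$\square$

\medskip
Take any sequence $\epsilon\to0$ with times $t\le\alpha_0^{1-\delta}$. After passing to a subsequence, almost every $q_0$ is eventually regular, by the Borel--Cantelli lemma. We fix such a realization. Let $P_X$ be the point with $t_1=NX$, $t_2=2t$ and all other times zero. Put $g=\sqrt{z^2+A^2}$, and define $\bar J_{nj}(A)$ by the requirement that
\begin{equation}\label{Jbar}
z^j+\sum_{n\ge1}\bar J_{nj}z^{-n}\quad\text{is a polynomial in }g .
\end{equation}
These numbers are the densities and currents of the soliton condensate of amplitude $A$.

\medskip\noindent\textbf{Lemma 5.} {\it The energy density $|q_x|^2-|q|^4$, as a function of $X$, tends to $-A^4$ in the sense of distributions. Locally in measure in $X$,}
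\begin{equation}\label{slopes}
\sup_{|y|\le1}\Big|\frac{c_n(P_X+\ell y)-c_n(P_X)}{\ell}-\sum_j\bar J_{nj}\big(A(X)\big)\,y_j\Big|\to0 .
\end{equation}

\noindent\textit{Proof.} Let $P_\pm$ be the shifts of $P_X$ by $\pm C_*\ell$ in $x$, where $C_*$ is large depending on $\rho$. Let $\mathcal M(X)$ and $\mathcal E(X)$ be the increments of $2c_1$ and $8c_3$ between these points, per unit length. They are bounded by Lemma 4.

\textit{An energy inequality.} Consider any limit point $(\mathcal M,\mathcal E)$ and the corresponding function $d$ per unit length. It is subharmonic, and is nonnegative in the whole half-plane by (iii) and the minimum principle. In the variable $Z=\sqrt{z^2+\mathcal M}$, the function $d-\im Z$ is bounded, subharmonic and vanishes at infinity. So it is the Poisson integral of boundary values $d_0\ge0$ on $[-\sqrt{\mathcal M},\sqrt{\mathcal M}]$, minus the Green potential of a measure $\mu\ge0$ on a segment of the imaginary axis. Comparing the terms $s^{-3}$ at $Z=is\to i\infty$, we get
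\begin{equation}\label{ineq}
\frac{\mathcal E+\mathcal M^2}{8}=-\frac1\pi\int Z^2d_0(Z)\,dZ-\frac23\int|Z|^3d\mu\le0 .
\end{equation}
Equality forces $d=\im\sqrt{z^2+\mathcal M}$. By compactness, $\mathcal E+\mathcal M^2\le o(1)$ locally uniformly in $X$.

\textit{Saturation.} The total energy multiplied by $\epsilon$ tends to $-\int A^4dX$. By Eq.~(\ref{c23}) and its mirror image, the energies of the two outer half-lines are at most $O_\prec(1)$. Hence $\int_{-L}^L\mathcal E\,dX\ge-\int A^4dX-o(1)$ for each $L$. Part (a) gives $\mathcal M\to A^2$ weakly. Therefore
$$
\int_{-L}^L\big[(-\mathcal E-\mathcal M^2)+(\mathcal M-A^2)^2\big]dX\le\int_{|X|>L}A^4dX+o(1).
$$
Since $L$ is arbitrary, $\mathcal M\to A^2$ and $\mathcal E\to-A^4$ in $L^1_{loc}$. This proves the first claim.

\textit{Other directions.} Take a sequence of points $X$ along which $A(X)$ converges, $\mathcal M-A^2\to0$ and $\mathcal E+A^4\to0$, and take any vectors $|y|\le1$. Both increments, from $P_-$ to $P_X+\ell y$ and from $P_X+\ell y$ to $P_+$, satisfy the condition in (iii). Their limit functions are nonnegative and subharmonic near $\Gamma$, and their sum is $2C_*\im g$. So each is harmonic off $[0,iA]$ and vanishes continuously on this segment.

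As a function of $g$, each is then harmonic in a half-plane, zero on its boundary and of polynomial growth. It is thus the imaginary part of a real polynomial in $g$. Subtracting the result for $y=0$ and using Eq.~(\ref{Jbar}), we obtain Eq.~(\ref{slopes}). \hfill$\square$

\medskip
Part (b) now follows from the balance of momentum,
$$
4\partial_tc_2=|q|^4+2(|q_x|^2-|q|^4)-\tfrac12\partial_x^2|q|^2 .
$$
By Eq.~(\ref{c23}), the average of the left-hand side over a time $\alpha_0^\delta$ or longer tends to zero. (The vanishing of this flux is what~\cite{congy24} deduces from the soliton gas assumption.) Lemma 5 holds for any sequence of times, so the time average of $|q|^4$ tends weakly to $2A^4$. Lemma 4(i) supplies the integrable majorant $C\rho^C$ for the ensemble average, and $2\langle I_0^2\rangle=4w^4$.

\section{Statistics of intensity in the quasi-stationary state}\label{S5}

\subsection{Powers of the field as Jacobians}

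With the row vector $\mathbf v=(1,1)$, define the formal series
$$
\lambda=\frac1{2i}\ln\frac{\mathbf v\Psi_+}{\mathbf v\Psi_-}=\theta+\sum_{n\ge1}\lambda_nz^{-n},\qquad B=\tfrac12\,\mathbf vR\,(1,-1)^T=1-\frac{i\re q}{z}+\dots
$$
The ratios $r_-=m_{-,2}/m_{-,1}$ and $r_+=m_{+,1}/m_{+,2}$ have local coefficients, and $a=m_{-,1}m_{+,2}(1-r_+r_-)$. Hence $\lambda_n=c_n+\text{local}+\text{const}$.

For any matrix $M$, the difference $\mathbf vM\Psi_+/\mathbf v\Psi_+-\mathbf vM\Psi_-/\mathbf v\Psi_-$ is proportional to $\mathbf vM(1,-1)^T$, with a factor independent of $M$. For $M=R$ the difference equals $-2$. Taking $M=V_j$, we obtain
\begin{equation}\label{dlambda}
\partial_j\lambda=(z^jB)_+/B .
\end{equation}

To any array $J=(J_{nj})$ associate the space $\mathcal V$ spanned by the series $\iota z^j=z^j+\sum_{n\ge1}J_{nj}z^{-n}$, $j\ge0$. Following~\cite{SW}, put
$$
\tau_{\mathcal V}(s)=\det\mathcal T_{\mathcal V}(s),\qquad \mathcal T_{\mathcal V}(s)f=e^{-sz}(e^{sz}\iota f)_+ ,
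$$
where $f$ is a polynomial and $s$ is a formal variable. Modulo any power of $s$, the operator $\mathcal T_{\mathcal V}-1$ has finite rank. The coefficient of $s^m$ in $\tau_{\mathcal V}$ is a fixed linear combination of minors of $(J_{nj})_{n\le m,\,j<m}$.

The definition gives $\mathcal T_{\mathcal V}(s+s')=e^{-sz}\mathcal T_{e^{sz}\mathcal V}(s')e^{sz}\mathcal T_{\mathcal V}(s)$ and $\tau_{\mathcal V}'(0)=J_{10}$. Consequently, $\partial_s\ln\tau_{\mathcal V}$ is the coefficient of $z^{-1}$ in the unique element of $e^{sz}\mathcal V$ of the form $1+O(1/z)$.

For $J_{nj}=\partial_j\lambda_n$, Eq.~(\ref{dlambda}) shows that $\mathcal V=B^{-1}\mathbb C[z]$, and this element is $1/B$. For $J=\bar J$ we have $\mathcal V=\mathbb C[g]$, and the element is $e^{s(z-g)}=1-sA^2/2z+\dots$. Thus
\begin{equation}\label{tau}
\tau(s)=e^{is\re q}\quad\text{for }J=(\partial_j\lambda_n),\qquad \tau(s)=e^{-s^2A^2/4}\quad\text{for }J=\bar J(A).
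\end{equation}

Let $\ell=N^\beta$ with a small $\beta>0$. Denote by $[F]$ the average of $F(P_X+\ell y)$ with a fixed smooth probability density supported in $|y|\le1/2$. For two maps $\lambda,\tilde\lambda$ with gradients bounded by $H$, replacing one function at a time and integrating by parts gives, for any minor of order $m$,
\begin{equation}\label{null}
\big|[\det\nabla\lambda]-[\det\nabla\tilde\lambda]\big|\le CH^{m-1}\ell^{-1}\sup|\lambda-\tilde\lambda| .
\end{equation}

We use this inequality twice. First let $\tilde\lambda$ be the mollification of $\lambda$ on the scale $\ell^{1/2}$. Lemma 3 gives $H\prec1$, so the error is $\prec\ell^{-1/2}$. Next, Lemma 4(i) on the scale $\ell^{1/2}$ gives $|\nabla\tilde\lambda|\le C\rho^C$, while by Lemma 5 $\tilde\lambda$ is within $o(\ell)$ of an affine map with gradient $\bar J$. Hence the averaged minors of $\nabla\lambda$ are bounded by $C\rho^C$ and converge, locally in measure in $X$, to the minors of $\bar J$.

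By Eq.~(\ref{tau}), $[(\re q)^{2p}]\to(2p)!\,A^{2p}/(4^pp!)$. Averaging over the phase $t_0$ replaces $(\re q)^{2p}$ by $4^{-p}\binom{2p}{p}|q|^{2p}$, with an error $\prec1/\ell$. Therefore
\begin{equation}\label{boxed}
[\,|q|^{2p}]\to p!\,A^{2p},\qquad [\,|q|^{2p}]\le C\rho^C .
\end{equation}
By dominated convergence, Eq.~(\ref{main}) holds with $[I^p]$ in place of $I^p$.

\subsection{Removal of the auxiliary averaging}

It remains to show that the averaging over the times of the hierarchy is already performed by the initial ensemble. A master symmetry shifts the Lax spectrum by $z^n$. The resulting change of frequencies accumulates, so that after a long time the symmetry acts as the flow $\partial_{n+1}$ multiplied by $t$. Appendix~\ref{AppB} turns this into the following estimate.

\medskip\noindent\textbf{Lemma 6.} {\it Let $\ell=N^\beta$, with $\beta$ small. Let $|t_1|\le CN$, $N\le t_2\le N^2$, and $|t_j|\le\ell$ for the other times. For $2\le j\le K$ and any cutoff supported in $\|q_0\|_{\mathcal B}\le\ln N$,
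$$
\big\langle\zeta\,\partial_j|q(P)|^{2p}\big\rangle\prec\ell^{-2}+\ell^CN^{1+\nu}/t_2 ,
$$
where the exponent $C$ depends only on $K$.}

\medskip
Let $\zeta_0$ be a smooth function of $\|q_0\|_{\mathcal B}/\ln N$, equal to $1$ below $1/2$ and to $0$ above $1$. Consider
$$
\Phi(s)=\Big\langle\zeta_0\int f(X,I_0)\,|q(P_X+s)|^{2p}dX\Big\rangle,\qquad |s|\le\ell .
$$
The factor $\zeta_0$ changes this average by $o(1)$. We have $\partial_0\Phi=0$, and integration by parts in $X$ gives $\partial_1\Phi\prec\epsilon$. For each $X$, the product $\zeta_0f(X,I_0(X))$ is a cutoff multiplied by $O_\prec(1)$, so Lemma 6 bounds the other derivatives. In part (c) we have $t\ge cN^{3/2+2\delta}$, and hence
$$
\Phi(s)-\Phi(0)\prec\epsilon\ell+\ell^{-1}+\ell^{C+1}N^{-\delta}.
$$
For sufficiently small $\beta$ the right-hand side decays as a power of $N$. Together with Eq.~(\ref{boxed}), this proves Eq.~(\ref{main}) along a subsequence of any sequence of $\epsilon$ and $t$, and therefore uniformly. The Theorem is proved.

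\section{Conclusions}

We have derived the QSS of Ref.~\cite{ARS} from the 1D-NLSE for the Gaussian initial conditions~(\ref{IC})--(\ref{assume}). The humps are frozen because the momentum of every half-line stays almost bounded. Conservation of energy then forces each element of a hump to carry the densities and currents of a soliton condensate, and these determine an exponential distribution of the intensity. As a result, the Bessel PDF~(\ref{Bessel}) and the moments $(p!)^2$ become exact as $\alpha_0\to\infty$, whatever the core of the spectrum.

The exponent $1$ in the lifetime of the frozen profile is optimal for this class. Indeed, replacing $S(k)$ by $S(k-k_0)$ is a Galilean boost, which displaces the profile by $2k_0\epsilon^2t$ in $X$.

Part (a) also determines the autocorrelation of intensity on the plateau. After coarse-graining in both positions it tends to $1+|\int S(k)e^{ikX}dk|^2$, where $X$ is their separation. This accounts for a non-universal part of width $\sqrt{\alpha_0}$, as observed in~\cite{ARS}.

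The result has limitations. We treat a long pulse on the line, while the simulations of~\cite{ARS} were periodic. The weak tails of the spectrum are used in Lemmas 1 and 6, so purely super-Gaussian spectra are not covered. For $t\lesssim\alpha_0^{3/4}$ we obtain the frozen profile and the fourth-order moment, but not the full PDF. The mixing of the humps at $t\gtrsim\alpha_0$, and the final stationary state considered in~\cite{congy26}, lie outside the Theorem.

\appendix
\section{Costs of vector fields}\label{AppA}

\textit{Function spaces.} Put $W=S^{-1/2}(1+|k|)^{-\nu}$ and $\omega(h)=\exp(C\ln^2(2+|h|))$, where $C$ may change from line to line. Our assumptions give $W(k+k')\le W(k)\omega(k')$ in general, and $W(k+k')\le CW(k)(1+|k'|)^C$ for $|k'|\le|k|$. By Young's inequality, for some fixed $m_0$,
\begin{equation}\label{tame}
\|f_1f_2\|_\nu\le C\big(\|f_1\|_\nu\|f_2\|_{H^{m_0}}+\|f_1\|_{H^{m_0}}\|f_2\|_\nu\big).
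\end{equation}
The same holds uniformly for the truncated weights $\min(W,\text{const})$.

Suppose that the $j$-fold commutators of an operator with $\partial_X$ are bounded by $HC^j(j!)^2$ for all $j\ge0$, in the operator norm or in the Hilbert--Schmidt (HS) norm on $L^2$. Its blocks between unit frequency intervals then decay as $He^{-c\sqrt{|k-k'|}}$. So the corresponding norm on $\mathcal A_\nu$ or $\mathcal A_0$ is at most $C'H$. We call this the Gevrey test.

The test applies to multiplication by $(1+X^2)^mw$, and to multiplication by $w(X-h)/w(X)$ with $H=\omega(h)$. Hence $\mathcal A_\nu$ and $\mathcal B$ are Banach algebras, and convolution with a kernel $\mathsf k$ has norm at most $\int|\mathsf k|\omega\,dh$ on $w\mathcal A_\nu$ and on $\mathcal B$. The embedding $w\mathcal A_0\subset\mathcal B$ is HS because $\nu>1/2$.

\textit{Gaussian integration by parts.} We use two standard bounds on the Gaussian divergence~\cite{bogachev}. For a $C^1$ field with values in the Cameron--Martin space, its mean square is at most a constant times $\langle\|Z\|^2+\|dZ\|_{HS}^2\rangle$. So a map $Z:\mathcal B\to w\mathcal A_0$ that is bounded by $H$ on the ball, together with its derivative, has cost $CH$. For a linear field $Z=\mathcal Lq_0$, the divergence is a centered quadratic form. The cost is then at most a constant times $\|\mathcal L+\mathcal L^*\|_{HS}+\langle\|Z\|^2_{\mathcal B}\rangle^{1/2}$, with the adjoint and the HS norm taken in $w\mathcal A_0$.

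Let $\mathcal L=i\,\mathsf c(-i\partial_X)\,\chi$, where the symbol $\mathsf c$ is real with convolution kernel $\mathsf k$, and $\chi(X)$ is real and bounded. Suppose that $\|l\chi\|_2\le H$ and $\|\chi^{(j)}\|_2\le HC^j(j!)^2$ for $j\ge1$. Then
\begin{equation}\label{linear}
\|\mathcal L+\mathcal L^*\|_{HS}\le CH\big(\|h\,\omega\,\mathsf k\|_2+\|l\,\mathsf c\|_2\big).
\end{equation}
To see this, write $w^{-1}\mathcal Lw$ as $i\mathsf c\chi$ plus an operator with kernel $i\mathsf k(h)[w(X-h)/w(X)-1]\chi(X-h)$. By Eq.~(\ref{assume}) and the Gevrey test, the latter has HS norm at most $CH\|h\omega\mathsf k\|_2$. The sum of $i\mathsf c\chi$ and its adjoint has the Fourier kernel
$$
i\hat\chi(k-k')\Big[\mathsf c(k)\sqrt{S(k')/S(k)}-\mathsf c(k')\sqrt{S(k)/S(k')}\Big].
$$
At fixed $k-k'$, the bracket has $L^2$ norm at most $|k-k'|\,\omega(k-k')(\|\mathsf c'\|_2+\|l\mathsf c\|_2)$. Integrating over $k-k'$ proves Eq.~(\ref{linear}).

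\textit{Fields generated by the Lax equation.} Let $M$ be a bounded traceless solution of $M_x=[U,M]$, possibly with a diagonal source. Then
\begin{equation}\label{M12}
M_{12}=i\mathcal R_+(M_{11}q_0),\qquad M_{21}=-i\mathcal R_-(M_{11}\bar q_0),\qquad \mathcal R_\pm=(z\mp i\epsilon\partial_X/2)^{-1}.
\end{equation}
The kernels of $\mathcal R_\pm$ are bounded by $2Ne^{-2N\eta|h|}$. Their norms on $w\mathcal A_\nu$ and $\mathcal B$ are therefore at most $e^{C\ln^2N}$ in $\Omega'$, where $\eta\ge\epsilon^2/2$, and at most $C/\eta$ for $\eta\ge1$. Since $\partial_X\mathcal R_\pm=\pm2iN(1-z\mathcal R_\pm)$, interpolation bounds their norms from $w\mathcal A_\nu$ to $w\mathcal A_0$ by $e^{C\ln^2N}$ and by $CN^\nu|z|$, respectively.

Fix smooth steps $\vartheta_\pm(X)$ of the Gevrey class, with $\vartheta_++\vartheta_-=1$ and $\vartheta_\pm=1$ for $\pm X\ge1$. Consider the field~(\ref{M12}) with
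\begin{equation}\label{M11}
M_{11}=\beta_+\vartheta_++\beta_-\vartheta_-+f,\qquad |\beta_\pm|+\|(1+X^2)f\|_\nu\le H .
\end{equation}
Suppose that $\beta_\pm$ and $f$ are holomorphic in the independent variables $(q_0,\bar q_0)$, with this bound, within a distance $r\le1$ of the ball. Cauchy's inequality then bounds their derivatives by $CH/r$. The term with $f$ maps $\mathcal B$ into $w\mathcal A_0$. The other terms are scalar multiples of linear fields. Equation~(\ref{linear}) applies to them after the symbol of $\mathcal R_+$ is split into real and imaginary parts, and the scalars are absorbed into the cutoff. The resulting cost is
\begin{equation}\label{costs}
(H/r)\,e^{C\ln^2N}\quad\text{for }z\in\Omega',\qquad O_\prec\big((H/r)N^\nu|z|\big)\quad\text{for }\eta\ge1 .
\end{equation}

\textit{Proof of Lemma 1.} Write $U=-iz\sigma_3+Q$. The Lax operator $L=i\sigma_3(\partial_x-Q)$ satisfies $L^2=-\partial_x^2-|q|^2+Q_x$; for the resulting localization of the spectrum, compare~\cite{BOT}. At the initial time the first two terms are self-adjoint with spectrum in $[-\rho^2,\infty)$, and $\|Q_x\|\le\rho\epsilon/2$. Hence $\|(L-z)^{-1}\|\le N^C$ in $\Omega'$. The bound persists for complex perturbations of $(q_0,\bar q_0)$ of size $r=N^{-C'}$. Two iterations of the resolvent identity around $Q=0$ bound the Green's function pointwise by $N^C$. Its limits on the diagonal are $\Pi$ and $1-\Pi$, up to the factors $\pm i\sigma_3$. Thus $a\ne0$ and $\|R\|_\infty\le N^C$.

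Put $F=(1+X^2)(R-\sigma_3)$. Equation~(\ref{M12}), the relation $\partial_xR_{11}=qR_{21}+\bar qR_{12}$ and the limits $R_{11}(\pm\infty)=1$ give $\|F\|_2\le N^C$. The Lax equation then gives $\|F\|_{H^{m_0}}\le N^C$ and, by Eq.~(\ref{tame}), $\|F_X\|_\nu\le N^C(1+\|F\|_\nu)$. On the other hand, for any $k_0\ge1$,
$$
\|F\|_\nu\le k_0^{-1}\|F_X\|_\nu+\omega(k_0)\|F\|_2 .
$$
We take $k_0=2N^C$, argue with the truncated weights, and then remove the truncation. This gives $\|F\|_\nu\le e^{C\ln^2N}$. So Eq.~(\ref{M11}) holds for $M=R$ with $\beta_\pm=1$, and Eq.~(\ref{costs}) applies. The field $Z_z$ is the complex conjugate of this one and has the same cost. \hfill$\square$

\section{Truncated master symmetries}\label{AppB}

Here we prove Lemma 6. Put $n=j-1\ge1$ and $c(z)=z^ne^{-z^2/\ell^2}$. Master symmetries grow linearly in $x$, so we truncate them far from the pulse. Let $\chi(0)=0$ and $\partial_x\chi=\chi_0(x/N^3)$, where $\chi_0$ is a compactly supported Gevrey function equal to $1$ on $[-1,1]$.

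\textit{Construction.} Let $E=-i\sigma_3$ and $\Pi'=1-\Pi$. For $|z|\ge\ell$ and $\eta\ge0$, define
$$
M(P)=\int\chi_0(y/N^3)\,T(P,y)\Big[\mathbf 1_{y<x}\Pi'E\Pi-\mathbf 1_{y>x}\Pi E\Pi'+(\mathbf 1_{y<x}-\mathbf 1_{y<0})(\Pi E\Pi+\Pi'E\Pi')\Big]T(y,P)\,dy .
$$
Here $y$ runs along the initial line, and the projectors are taken at $y$. Extend $M$ by $M(\bar z)=-M(z)^\dagger$. The bracket differs from its value at $x=0$ by $(\mathbf 1_{y<x}-\mathbf 1_{y<0})E$, so that
\begin{equation}\label{entire}
M(P)=T(P,0)M(0)T(0,P)+\text{an entire function of }z .
\end{equation}
Let $\mathcal C$ be the counterclockwise contour around the union of the real axis and the disc $|z|\le\ell$. Consider the Hermitian matrix
$$
Y(P)=\frac1{2\pi}\int_{\mathcal C}c(z)M(P)\,dz .
$$

The entire term drops out, so $Y_{12}$ is a superposition of squared eigenfunctions and solves the linearized hierarchy. The integral defining $M$ is bounded in $x$, locally uniformly in the other times. Thus $Y$ is bounded in $x$. So are its derivatives, as one sees by differentiating the first term of Eq.~(\ref{entire}) and then restoring the entire one. The symplectic pairing of $Y_{12}$ with every Schwartz solution of the linearized hierarchy is therefore conserved. Hence, if $Y$ also denotes the real field $\delta q_0=Y_{12}$ on the initial conditions, then $Yq(P)=Y_{12}(P)$.

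\textit{Cost.} On the initial line, $M_x=[U,M]+\chi_xE$, and we may move the contour to $\im z=\pm\ell$. On the upper line, the Riccati equations
$$
\partial_xr_-=2izr_--\bar q-qr_-^2,\qquad \partial_xr_+=-2izr_++q+\bar qr_+^2
$$
are solved by contraction in $\mathcal B$. The solutions are holomorphic in $(q_0,\bar q_0)$ and have norms $\prec1/\ell$. Conjugation by the matrix with columns $(1,r_-)^T$ and $(r_+,1)^T$ makes the Lax equation diagonal. The off-diagonal entries of the transformed $M$ are then given by a Neumann series in $\mathcal B$, and its first diagonal entry is
$$
-i\chi-2i\int_0^x\frac{\chi_x\,r_+r_-}{1-r_+r_-}\,dx .
$$
It follows that $M_{11}+i\chi$ has the form~(\ref{M11}), with $H\prec N$ and $r=1$. By Eq.~(\ref{costs}), this part of $Y$ has cost $O_\prec(\ell^CN^{1+\nu})$.

The remaining term $-i\chi$ produces the linear field $i\,\mathsf c(-i\partial_X)(\chi q_0)$, with $\mathsf c(k)=c(-\epsilon k/2)$. Equation~(\ref{linear}) applies with $H\prec N^2$. Both norms on its right-hand side are $\prec\ell^C\epsilon^{1/2}$, the second because $c(0)=0$. Since $|\chi|\le CN|X|$, the root mean square of the $\mathcal B$-norm of this field is at most $\ell^CN$. Its cost is thus $O_\prec(\ell^CN^{3/2})$, and $Y$ has cost $O_\prec(\ell^CN^{1+\nu})$.

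\textit{Action at the point $P$.} Let $\Psi=(\Psi_-,\Psi_+)$ and $\mathsf n=\Psi^{-1}\partial_z\Psi$. Then $\mathsf n_x=\Psi^{-1}E\Psi$ and $\mathsf n_{21}(-\infty)=\mathsf n_{12}(+\infty)=0$. Without the truncation, $\Psi^{-1}M\Psi$ at $P=0$ would be the off-diagonal part of $\mathsf n(0)$. On $\mathcal C$, the truncation changes $T(P,0)M(0)T(0,P)$ by at most
$$
C|a|^{-2}\exp\big(2|\im\theta|-2\eta N^3\big)\int_{|y|>N^3}|y\,q(y,0)|\,dy=O(1).
$$
Here we used Eq.~(\ref{aWKB}) and $|\im\theta|\le C\eta N^2\ell^K$, with $\beta<1/K$. Adding the entire function $\partial_zT(P,0)\,T(0,P)$, we may therefore replace $M(P)$, up to $O(1)$, by
\begin{equation}\label{MP}
\Psi(P)\big[\mathsf n(P)-\mathsf n^{\rm diag}(0)\big]\Psi(P)^{-1}=-i\theta_zR+m_zm^{-1}-\mathsf n_{11}(0)\Pi-\mathsf n_{22}(0)\Pi',
\end{equation}
where $m=(m_-,m_+)$. This expression grows at most polynomially in $z$, and we again move the contour to $\im z=\pm\ell$.

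Let $\Pi_*$ be the supremum of $\|\Pi\|$ over $|z|\ge\ell/2$ at the points $0$ and $P$. By Eq.~(\ref{outer}) and Lemma 2, $\Pi_*$ is bounded for regular realizations, and each of its moments on the support of $\zeta$ is bounded. Differentiating $\Pi m_-=m_-$ shows that the component of $\partial_zm_-/|m_-|$ orthogonal to $m_-$ is at most $\|\partial_z\Pi\|\le C\Pi_*$. Hence $\Delta u_P\le C\Pi_*^2$ near the contour. Since $|u_P|\le1+N$ there, the parallel component satisfies $|\nabla u_P|\le C(N+\Pi_*^2)$. The same bounds hold for $m_+$. The last three terms of Eq.~(\ref{MP}) are thus at most $CN\Pi_*^4$.

In particular, $|Yq(P)|\le N^C\Pi_*^4$, so irregular realizations contribute negligibly to $\langle\zeta\,Y|q|^{2p}\rangle$. For regular realizations, we insert the expansion of $R$ from Lemma 3, to a sufficiently high order, and take the residue at $z=0$. By Eq.~(\ref{hier}),
$$
Yq(P)=\frac1{2\pi i}\oint c\,\theta_zR_{12}\,dz+O(N\ell^C)=-t_2\,\partial_{n+1}q+O_\prec\big(t_2\ell^{-2}+N\ell^C\big).
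$$
We now apply Eq.~(\ref{cost}) to $F=|q(P)|^{2p}$, whose mean square is $\prec1$, and divide by $t_2$. This proves Lemma 6. \hfill$\square$

\end{document}
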